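\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newcommand{\imm}{\looparrowright}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\co}{\colon\thinspace}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[On classes not realized by immersions]{On homology classes not realized by immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Grant and Sz\H{u}cs that immersions fail to realize all mod $2$ homology classes of closed manifolds, in each codimension $k>1$. No cohomology group of an Eilenberg-Mac Lane space or of $BO(k)$ has to be computed, and no spectral sequence is used. The dimensions of the examples drop from $4k+3$ to $2k+7$ for even $k$, and from $4k+15$ to $2k+19$ for odd $k$.
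\end{abstract}

\maketitle

\section{Introduction}

A class $x\in H^k(N;\Z_2)$ in a closed smooth $n$-manifold $N$ is {\em realized by an immersion} if it is Poincar\'e dual to $f_*[M]$ for some immersion $f\co M^{n-k}\imm N^n$ with $M$ closed. Grant and Sz\H{u}cs \cite[Theorem 1.1]{GSz} proved that for each $k>1$ there are classes without this property. The purpose of this note is to deduce their theorem, with smaller dimensions, from the formal properties of Steenrod squares and Thom classes.

We begin with the statements, and afterwards compare the argument with earlier work.

\begin{thm}\label{main}
Let $k>1$. Suppose that $n\geq 2k+7$ if $k$ is even, and that $n\geq 2k+19$ if $k$ is odd. Then some closed $n$-manifold $N_k$ carries a class $x_k\in H^k(N_k;\Z_2)$ which no immersion realizes. In particular, one can take $n=4k+3$ for even $k$ and $n=4k+15$ for odd $k$.
\end{thm}

The classes $x_k$ are detected by the following obstructions. We write $Sq^J$ for an arbitrary composite of Steenrod squares, the identity included, and call a mod $2$ class {\em integral} if it is the reduction of a class with coefficients in $\Z$.

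\begin{thm}\label{obstructions}
Suppose that $x\in H^k(N;\Z_2)$ is realized by an immersion. Then for every $J$:
\begin{enumerate}
\item[(a)] the class $(Sq^Jx)^2$ is integral;
\item[(b)] if $k$ is odd, the class $(Sq^Jx)^2$ lies in the image of $Sq^1$.
\end{enumerate}
\end{thm}

Part (a) is \cite[Theorem 1.2]{GSz}, since $Sq^Ix$ has the form $(Sq^Jx)^2$ when $I$ is admissible of excess $k$. Part (b) sharpens it for odd $k$. To prove Theorem \ref{main} we need only (a) for $x^2$ and (b) for $(Sq^2Sq^1x)^2$.

The subject goes back to Thom \cite{Thom}, who showed that every mod $2$ homology class is realized by a map from a closed manifold, and that embeddings suffice in codimension one but not in general. For immersions, the proof in \cite{GSz} starts from Wells' classification \cite{Wells} by stable maps to $MO(k)$, and obtains (a) from Brown's description \cite{Brown} of $H^*(BO(k);\Z)$. It then shows that (a) fails for the fundamental class of $K(\Z_2,k)$. This step rests on Serre's calculation \cite{Serre} of the mod $2$ cohomology of that space, and on Browder's determination \cite{Browder} of the second differential in its Bockstein spectral sequence. Crowley and Grant \cite{CG} follow the same route in their work on integral classes.

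For $k=2$ there is also a $6$-manifold, due to Teichner \cite{Teichner}, with a class whose square is not integral. It was constructed for the related problem of realizing classes by real algebraic cycles. Examples for that problem were later given in all even degrees by Kucharz \cite{Kucharz}, and in all degrees $k>1$ by Benoist \cite{Benoist}, who used Steenrod operations to reach the odd ones.

From \cite{GSz} we keep the passage to stable maps, the two test classes $x^2$ and $(Sq^2Sq^1x)^2$, and the thickening of a skeleton of an Eilenberg-Mac Lane space. Raising the degree by means of complex projective spaces is also a known device; compare \cite{Kucharz}. The simplification comes from two observations. First, for odd $k$ the stronger obstruction (b) has a one-line proof, and to violate it one needs no information about higher Bocksteins. Second, if the universal class satisfied (a) or (b), then the integral lift or the $Sq^1$-preimage would be a cohomology operation, and such an operation can be excluded by evaluating it on projective spaces. None of the four results of Wells, Brown, Serre and Browder is then required. The separate results of \cite{GSz} on singular maps are not discussed here.

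Section 2 proves Theorem \ref{obstructions}. Section 3 treats the universal classes in degrees $2$ and $3$, and Section 4 builds the manifolds $N_k$ from them.

{\em From now on, coefficients are in $\Z_2$ when none are shown, and $\rho$ denotes reduction mod $2$.}

\section{Obstructions from the normal bundle}

The standard facts on Thom classes and characteristic classes used in this section can be found in \cite{MS}.

\begin{proof}[Proof of Theorem \ref{obstructions}]
Let $f\co M\imm N$ realize $x$. Let $\nu$ be its normal bundle, with Thom space $T\nu$ and Thom class $U\in\tilde H^k(T\nu)$. For any embedding $e\co M\to\R^\ell$, the map $(f,e)\co M\to N\times\R^\ell$ is an embedding whose normal bundle is the sum of $\nu$ and a trivial bundle of rank $\ell$. Its Pontrjagin-Thom collapse $\Sigma^\ell N_+\to\Sigma^\ell T\nu$, combined with the suspension isomorphisms, induces degree-preserving homomorphisms
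\[
\varphi\co\tilde H^*(T\nu;R)\to H^*(N;R),\qquad R=\Z,\ \Z_2 .
\]
They commute with $\rho$ and with the Steenrod squares, and $\varphi(U)$ is the Poincar\'e dual $x$ of $f_*[M]$. Since the square of a mod $2$ class $y$ of degree $i$ is $Sq^iy$, we also have $\varphi(y^2)=\varphi(y)^2$. By the Thom isomorphism $Sq^JU=pU$ for some $p\in H^*(M)$, and so
\[
(Sq^Jx)^2=\varphi(p^2U^2).
\]
It is therefore enough to prove both assertions for the class $p^2U^2$.

(a) The class $U^2$ is the pullback of the Thom class of $\nu\oplus\nu$ under the fibrewise diagonal $T\nu\to T(\nu\oplus\nu)$. As $\nu\oplus\nu$ is orientable, $U^2$ is integral. This settles the case $p=1$, which is the only one used below. In general $p$ is a polynomial in the Stiefel-Whitney classes of $\nu$, by naturality. Since $w_i(\nu)^2=\rho\, c_i(\nu\otimes\C)$, the class $p^2$ is integral too.

(b) For odd $k$ we have $Sq^k=Sq^1Sq^{k-1}$. The derivation $Sq^1$ annihilates $p^2$, and hence
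\[
p^2U^2=p^2\,Sq^1Sq^{k-1}U=Sq^1\big(p^2\,Sq^{k-1}U\big).\qedhere
\]
\end{proof}

\section{The universal classes in degrees two and three}

Let $\iota_d$ be the fundamental class of $K(\Z_2,d)$, and let $z\in H^*(K(\Z_2,d);R)$. For a CW complex $X$ and a class $u\in H^d(X)$, denote by $z(u)\in H^*(X;R)$ the pullback of $z$ under a map classifying $u$. Then
\begin{equation}\label{natural}
g^*z(u)=z(g^*u)
\end{equation}
for every map $g\co Y\to X$ of CW complexes. Both lemmas of this section are consequences of this formula. We write $t$ for the generator of $H^1(\RP^\infty)$, and $c=\rho\gamma$, where $\gamma$ is the usual integral generator in degree $2$ for a complex projective space.

The first lemma is classical; we include a direct proof.

\begin{lemma}\label{two}
The class $\iota_2^2\in H^4(K(\Z_2,2))$ is not integral.
\end{lemma}

\begin{proof}
Suppose that $\rho z=\iota_2^2$. On $\CP^2$ we then have $z(c)=a\gamma^2$ with $a$ an odd integer. The map $g\co\CP^2\to\CP^2$ which cubes each homogeneous coordinate satisfies $g^*\gamma=3\gamma$, and hence $g^*c=c$. Now (\ref{natural}) gives $9a\gamma^2=a\gamma^2$, so that $a=0$, a contradiction.
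\end{proof}

\begin{lemma}\label{three}
The class $(Sq^2Sq^1\iota_3)^2\in H^{12}(K(\Z_2,3))$ is not in the image of $Sq^1$.
\end{lemma}

\begin{proof}
Suppose that it equals $Sq^1z$, where $z$ has degree $11$. In the ring $H^*(\RP^\infty\times\CP^\infty)=\Z_2[t,c]$ we have $Sq^2Sq^1(tc)=Sq^2(t^2c)=t^4c+t^2c^2$. Thus $Sq^1z(tc)=t^8c^2+t^4c^4$. In odd degrees of this ring $Sq^1$ is multiplication by $t$, and therefore
\begin{equation}\label{value}
z(tc)=t^7c^2+t^3c^4.
\end{equation}

We now polarize. On $X=(\RP^\infty)^3\times(\CP^\infty)^3$ put
\[
u=t_1c_1+t_2c_2+t_3c_3,\qquad F=z(u)\in H^*(X)=\Z_2[t_1,t_2,t_3,c_1,c_2,c_3].
\]
The substitutions $t_i=0$ and $c_i=0$ are each induced by a self-map of $X$, which sends one factor to a point. They have the same effect on $u$, and so by (\ref{natural}) they have the same effect on $F$. It follows that a monomial of $F$ contains $t_i$ if and only if it contains $c_i$. In particular,
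\begin{equation}\label{divisible}
\text{each monomial of $F$ divisible by $t_1t_2t_3$ is divisible by $c_1c_2c_3$.}
\end{equation}

Let $s=t_1+t_2+t_3$. The class $sc$ on $(\RP^\infty)^3\times\CP^\infty$ is the pullback of $u$ under the diagonal of $\CP^\infty$. It is also the pullback of $tc$ under the map $(\RP^\infty)^3\to\RP^\infty$ classifying $s$. (In both cases we take the identity on the remaining factor.) By (\ref{natural}) and (\ref{value}),
\[
F(t_1,t_2,t_3,c,c,c)=z(sc)=s^7c^2+s^3c^4.
\]
Since
\[
s^7=(t_1+t_2+t_3)(t_1^2+t_2^2+t_3^2)(t_1^4+t_2^4+t_3^4),
\]
the monomial $t_1t_2^2t_3^4c^2$ occurs on the right. It is divisible by $t_1t_2t_3$ but not by $c^3$, so by (\ref{divisible}) it cannot occur on the left.
\end{proof}

\section{Proof of Theorem \ref{main}}

Write $k=d+2j$ with $d\in\{2,3\}$ and $j\geq0$. Put $m=5$ if $d=2$, and $m=12$ if $d=3$. Let $q=n-4j$. In both cases the hypothesis on $n$ says exactly that $q\geq 2m+1$.

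We first find a closed $q$-manifold $Q$ and a class $y\in H^d(Q)$ such that
\begin{equation}\label{star}
\begin{cases}
y^2\text{ is not integral}&\text{if }d=2,\\
(Sq^2Sq^1y)^2\text{ is not in the image of }Sq^1&\text{if }d=3.
\end{cases}
\end{equation}
The standard simplicial model of $K(\Z_2,d)$ has finitely many cells in each dimension \cite[\S23]{May}. Let $L$ be its $m$-skeleton. With any coefficients, restriction of cohomology to $L$ is bijective in degrees below $m$ and injective in degree $m$. By Lemmas \ref{two} and \ref{three}, the class $\iota_d|_L$ therefore satisfies (\ref{star}).

The complex $L$ is homotopy equivalent to a finite simplicial complex of dimension $m$ \cite[Theorem 2C.5]{Hatcher}, and the latter embeds in $\R^q$ because $q\geq 2m+1$. A smooth regular neighbourhood \cite{Hirsch} is a compact $q$-manifold $W\simeq L$. Let $Q$ be the double of $W$, and let $y$ be the pullback of $\iota_d|_L$ under the folding map $Q\to W\simeq L$. The folding map is a retraction onto $W$. An integral lift of $y^2$, or a $Sq^1$-preimage of $(Sq^2Sq^1y)^2$, would thus restrict to such a class on $W$. Hence $y$ satisfies (\ref{star}).

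Finally, set
\[
N_k=Q\times\CP^{2j},\qquad x_k=y\,c^j\in H^k(N_k).
\]
This manifold is closed and has dimension $q+4j=n$. For $R=\Z$ or $\Z_2$, the K\"unneth theorem gives $H^*(N_k;R)=H^*(Q;R)[\gamma]/(\gamma^{2j+1})$, and both $\rho$ and $Sq^1$ act on these polynomials coefficient by coefficient.

If $k$ is even, then $x_k^2=y^2c^{2j}$. This class is not integral, by (\ref{star}), and Theorem \ref{obstructions}(a) shows that no immersion realizes $x_k$.

If $k$ is odd, then $Sq^2Sq^1x_k=(Sq^2Sq^1y)\,c^j+j\,(Sq^1y)\,c^{j+1}$. As $c^{2j+2}=0$, we get
\[
(Sq^2Sq^1x_k)^2=(Sq^2Sq^1y)^2\,c^{2j}.
\]
This class is not in the image of $Sq^1$, by (\ref{star}), and Theorem \ref{obstructions}(b) shows that no immersion realizes $x_k$.

The last sentence of Theorem \ref{main} holds because $4k+3\geq 2k+7$ for $k\geq2$, and $4k+15\geq 2k+19$ for $k\geq3$. \qed

\begin{rem}
The bounds in Theorem \ref{main} are those which the argument gives without further input, and we do not claim that they are optimal. For even $k$, taking $Q$ to be Teichner's $6$-manifold \cite{Teichner} in the last step gives an example of dimension $2k+2$.
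\end{rem}

\end{document}
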